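# A short proof of the logarithmic Lipman–Zariski theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergner proved that a pair with locally free sheaf of logarithmic 1-forms is toroidal if it is log canonical or if that sheaf is generated by closed forms, and that it has simple normal crossings if it is dlt. We give a short proof of the full theorem, using only functorial resolution of singularities and textbook facts. The toric chart comes from showing that the maximal ideal is generated by monomials in suitable coordinates at one point of a resolution.

## 1. Introduction

Let $X$ be a normal complex variety or complex space of dimension $n$, and let $\Delta$ be a reduced divisor on $X$. The set $\Sigma=\operatorname{Sing}X\cup\operatorname{Sing}\Delta$ has codimension at least two. We write
$$\Omega=\Omega_X^{[1]}(\log\Delta),\qquad \mathcal T=\mathcal T_X(-\log\Delta)$$
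for the direct images from $X\setminus\Sigma$ of the sheaves of logarithmic 1-forms and of vector fields tangent to $\Delta$. These sheaves are coherent, reflexive and dual to each other.

The pair $(X,\Delta)$ is *toroidal at $p$* if its germ at $p$ is analytically isomorphic to a germ of $(V,\partial V)$, where $V$ is a normal toric variety and $\partial V$ is the complement of the open orbit. For discrepancies and the terms snc, lc and dlt we follow [KM].

**Theorem 1** (Bergner [Be, Theorem 1.4]). *Let $X$ be a normal quasi-projective complex variety, let $D$ be a $\mathbb Q$-divisor with coefficients in $[0,1]$, and put $\Delta=\lfloor D\rfloor$. Assume that $\Omega_X^{[1]}(\log\Delta)$ is locally free.*

*(a) If this sheaf is locally generated by closed forms, then $(X,\Delta)$ is toroidal.*

*(b) If $(X,D)$ is dlt, then $X$ is smooth and $\Delta$ is snc. If $(X,D)$ is lc, then $(X,\Delta)$ is toroidal.*

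### Previous results

For $\Delta=0$ these are cases of the Lipman–Zariski problem [Li]. The klt case is due to Greb, Kebekus, Kovács and Peternell [GKKP]. The lc case is due to Druel [Dr] and to Graf and Kovács [GK], and the case of closed forms to Jörder [Jö]. For smooth $X$, part (a) appears in work of Faber [Fa].

The only proof of the full theorem known to me is Bergner's, and it is the one cited in the recent applications [RF, Zh]. I have not had access to the full text of the related preprint [LF] on foliations, and make no comparison with it.

In addition to functorial resolution, Bergner's proof uses the extension theorems for differential forms of [GKKP], [GK] and [Jö], and known cases with $\Delta=0$. Part (a) is proved through an analysis of the strata of $\Delta$, based on the results of Heinzner and Snow on group actions on Stein spaces. The lc case is then reduced to (a). That reduction uses Winkelmann's classification of manifolds with trivial logarithmic tangent bundle, a theorem on stabilisers of big line bundles, Poincaré's linearisation theorem, and hyperplane sections.

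### What is new

The contribution of this paper is a proof that keeps functorial resolution and needs none of the other inputs just listed. It gives the following statement, in which $X$ need not be algebraic.

**Theorem 2.** *Let $X$ be a normal complex space, $\Delta$ a reduced divisor, and $p\in X$ a point at which $\Omega$ is free. The following are equivalent:*

*(i) $\Omega_p$ is generated by closed forms;*

*(ii) $(X,\Delta)$ is lc near $p$;*

*(iii) $(X,\Delta)$ is toroidal at $p$.*

There are three main simplifications.

1. We reverse Bergner's reduction. One residue computation proves (i)⇒(ii), so part (a) needs no structure theory of its own.
2. We find a point over $p$ where $n$ boundary components of the resolution meet, using only that an ample line bundle on a compact curve has no holomorphic connection.
3. We show that the maximal ideal of $\mathcal O_{X,p}$ is generated by monomials in coordinates at that point. This gives the toric chart directly.

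Several ideas are borrowed. Pairing forms with lifted vector fields goes back to Steenbrink and van Straten [SvS]. I take its determinant version, used in Step 2 and in the dlt case, from [Dr]. Proposition 3 is a logarithmic analogue of Jörder's extension theorem, whose proof also uses the negativity of exceptional divisors, following Flenner [Fl]. Step 1 is the analytic form of Zariski's lemma (see [Li]). Step 3 uses the classical relation between residues and Chern classes, in the role that the Camacho–Sad formula plays for surfaces in [Dr]. The idea of linearising one vector field at a point where $n$ components meet and averaging the others, used in Steps 4 and 5, is Bergner's [Be, Proposition 6.5]. All these steps are proved below.

## 2. Preliminaries

In Sections 2–4 we work analytically and shrink $X$ around $p$ whenever necessary. The symbol $\mathbb D$ denotes a small disc.

### Flows

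Embed $(X,p)$ in some $(\mathbb C^N,0)$. By normality, a section $\xi$ of $\mathcal T$ is a derivation of $\mathcal O_X$, so it extends to a holomorphic vector field on $(\mathbb C^N,0)$. The extension preserves the ideals of $X$ and of each component of $\Delta$. Hence its local flow preserves these sets.

We say that $\xi$ *vanishes at $p$* if the extension does. In that case the flow fixes $p$, and for any bounded range of complex times it is defined on a single neighbourhood of $p$.

### Resolution

We use the following standard form of resolution of singularities.

**Functorial resolution.** *There is a finite sequence of blow-ups $\pi\colon Y\to X$, with first centre $\Sigma$ and all centres lying over $\Sigma$, such that $Y$ is smooth and $B=\pi^{-1}(\Delta\cup\Sigma)_{\rm red}$ is an snc divisor. The construction commutes with pulling back $(X,\Delta)$ by smooth morphisms.*

For a reference that covers complex spaces, apply [Te, Theorem 1.1.11] to $\Sigma$, and then [Te, Theorem 1.1.3] to the reduced preimage of $\Delta\cup\Sigma$. Their analytic versions are given by [Te, Theorem 1.1.13].

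Write $B=\sum B_j$, a finite sum of smooth prime divisors. We need two well-known consequences.

**(R1)** *Every section of $\mathcal T$ lifts to a section of $\mathcal T_Y(-\log B)$.*

Indeed, for small open $U\subset X$, the flow $\mathbb D\times U\to X$ and the projection $\mathbb D\times U\to X$ are smooth morphisms with the same pull-back of $\Delta$. By functoriality the flow lifts to a map $\mathbb D\times\pi^{-1}(U)\to Y$, which preserves $B$. Now differentiate at time zero. Compare [GKK, §4].

**(R2)** *There is an effective divisor $A=\sum a_jB_j$ with support $\pi^{-1}(\Sigma)$ such that $-A$ is ample on every fibre of $\pi$.*

Indeed, the negative of the exceptional divisor of each blow-up is ample relative to that blow-up. Take for $A$ a combination of the total transforms of these divisors, with rapidly decreasing positive integer coefficients.

### Discrepancies

Suppose that $\mathcal T$ is free with basis $\xi_1,\dots,\xi_n$. Let $\omega$ be the wedge product of the dual basis of $\Omega$, so that
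$$\omega(\xi_1,\dots,\xi_n)=1. \tag{1}$$
The form $\omega$ generates $\mathcal O_X(K_X+\Delta)$. Thus $K_X+\Delta$ is Cartier, and a prime divisor $E$ over $X$ has discrepancy
$$a(E,X,\Delta)=\operatorname{ord}_E\omega. \tag{2}$$
Log canonicity can be tested on any one log resolution. In particular, the algebraic and analytic notions agree, and $(X,\Delta)$ is lc if and only if $\pi^*\omega$ is a section of $\Omega_Y^n(\log B)$.

## 3. Closed forms: (i) implies (ii)

**Proposition 3.** *If $\sigma$ is a closed section of $\Omega$, then $\pi^*\sigma$ is a section of $\Omega^1_Y(\log B)$.*

*Proof.* The form $\pi^*\sigma$ is meromorphic, because the cokernel of $\Omega_X^1\to\Omega$ is a coherent torsion sheaf. Let $Z$ be the smallest effective divisor such that $\pi^*\sigma$ is a section of $\Omega^1_Y(\log B)\otimes\mathcal O_Y(Z)$. It is supported in $\pi^{-1}(\Sigma)=\operatorname{Supp}A$.

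Suppose that $Z\ne0$. Let $c>0$ be the smallest number with $cA-Z\ge0$. Some component $E$ of $Z$ then has coefficient zero in $cA-Z$. The residue map $\Omega_Y^1(\log B)\to\mathcal O_E$, twisted by $Z$, sends $\pi^*\sigma$ to a section
$$s\in H^0\bigl(E,\mathcal O_Y(Z)|_E\bigr).$$

We claim that $s\neq0$. Near a general point of $E$, take coordinates $x,y_2,\dots,y_n$ with $E=\{x=0\}$. If $m>0$ is the coefficient of $E$ in $Z$, then
$$\pi^*\sigma=x^{-m}\Bigl(g\,\frac{dx}{x}+\sum_j h_j\,dy_j\Bigr)$$
with $g$ and $h_j$ holomorphic. Since the form is closed,
$$x\,\frac{\partial h_j}{\partial x}-m\,h_j=\frac{\partial g}{\partial y_j}.$$
If $s=0$, then $g|_E=0$, and this equation gives $h_j|_E=0$ for all $j$. That contradicts the minimality of $Z$, and proves the claim.

Choose $y\in E$ with $s(y)\ne0$ and $y\notin\operatorname{Supp}(cA-Z)$. Since $\dim\pi(E)\le n-2$, the fibre of $\pi|_E$ through $y$ has positive dimension at $y$. This fibre is projective, so it contains an irreducible compact curve $C$ through $y$. The choice of $y$ and (R2) give
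$$0\le Z\cdot C\le c\,A\cdot C<0,$$
a contradiction. ∎

Now assume (i). By Proposition 3, every element of $\Omega_p$ pulls back to a logarithmic form. Hence $\pi^*\omega$ is a section of $\Omega_Y^n(\log B)$, which is (ii).

## 4. The toric chart: (ii) implies (iii)

Assume that $\mathcal T$ is free and $(X,\Delta)$ is lc. We argue by induction on $n$, the case $n=0$ being trivial.

### Step 1. We may assume that every element of $\mathcal T_p$ vanishes at $p$.

Suppose that some element does not. Choose ambient coordinates in which its extension is $\partial/\partial t$. Since $X$ and $\Delta$ are invariant under the flow, near $p$ we have
$$(X,\Delta)\cong(X',\Delta')\times\mathbb D,$$
with $X'$ normal of dimension $n-1$.

Then $\mathcal T=\mathrm{pr}^*\mathcal T_{X'}(-\log\Delta')\oplus\mathcal O_X\,\partial/\partial t$. Restricting to $t=0$ shows that $\mathcal T_{X'}(-\log\Delta')$ is a direct summand of a free sheaf, hence locally free. The pair $(X',\Delta')$ is lc, because the product of a log resolution with $\mathbb D$ is a log resolution with the same discrepancies.

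By induction, $(X',\Delta')$ is modelled on a toric variety $V$. Then $(X,\Delta)$ is modelled on $V\times\mathbb C^*$, and we are done.

### Step 2. Lifting gives an isomorphism $\pi^*\mathcal T\cong\mathcal T_Y(-\log B)$.

We use the same letter for a vector field and its lift. By (R1), $\xi_1,\dots,\xi_n$ are sections of $\mathcal T_Y(-\log B)$. By log canonicity, $\pi^*\omega$ is a section of $\Omega_Y^n(\log B)$. Equation (1) holds on a dense open subset of $Y$, hence everywhere. So $\xi_1,\dots,\xi_n$ is a frame of $\mathcal T_Y(-\log B)$.

In particular, the bundle $\Omega_Y^1(\log B)$ is trivial.

### Step 3. Some point $q\in\pi^{-1}(p)$ lies on $n$ components of $B$.

Put $F=\pi^{-1}(p)$. Choose $q\in F$ lying on as many components of $B$ as possible, say $B_1,\dots,B_k$. Let $W$ be the connected component of $B_1\cap\dots\cap B_k$ through $q$, with $W=Y$ if $k=0$. It is a closed submanifold of dimension $n-k$.

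The lifted fields are tangent to $W$, and they span $T_qW$ by Step 2. Their flows preserve $F$, since the flows on $X$ fix $p$. So $F$ contains a neighbourhood of $q$ in $W$, and the identity theorem gives $W\subset F$. Thus $W$ is projective. By the maximality of $k$, it meets no further component of $B$. We therefore have the residue sequence
$$0\longrightarrow\Omega_W^1\longrightarrow\Omega_Y^1(\log B)|_W\xrightarrow{\ \mathrm{res}\ }\mathcal O_W^{\oplus k}\longrightarrow0 .$$

As $\Omega_Y^1(\log B)$ is trivial, it has a global section $\tau$ with $\operatorname{res}(\tau)(q)=(a_1,\dots,a_k)$, where the $a_j$ are the coefficients of $A$. Since $W$ is compact and connected, $\operatorname{res}(\tau)=(a_1,\dots,a_k)$ on all of $W$.

Let $h_\alpha$ be local equations of $A$. The forms $dh_\alpha/h_\alpha$ have these same residues along $W$. Hence
$$\gamma_\alpha=\bigl(\tau-dh_\alpha/h_\alpha\bigr)\big|_W$$
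are local holomorphic 1-forms on $W$, and
$$\gamma_\alpha-\gamma_\beta=d\log(h_\beta/h_\alpha)|_W .$$
So the $\gamma_\alpha$ define a holomorphic connection on $\mathcal O_Y(A)|_W$.

A holomorphic connection on a line bundle over a compact Riemann surface is flat, so the bundle has degree zero. Therefore $A\cdot C=0$ for every curve $C\subset W$. By (R2), $W$ contains no curve. Being projective and connected, $W$ is a point, and $k=n$.

### Step 4. Some $\xi\in\mathcal T_p$ is the Euler field in suitable coordinates at $q$.

Let $R=\mathcal O_{X,p}$, with maximal ideal $\mathfrak m$. Step 2 identifies the fibres of the two bundles:
$$\mathcal T_p/\mathfrak m\mathcal T_p\;\cong\;\mathcal T_Y(-\log B)\otimes\mathbb C(q). \tag{3}$$
Choose coordinates $w_1,\dots,w_n$ centred at $q$ with $B=\{w_1\cdots w_n=0\}$. By (3), there is $\xi\in\mathcal T_p$ whose lift has the form
$$\xi=\sum_j(1+b_j)\,w_j\frac{\partial}{\partial w_j},\qquad b_j(0)=0 .$$

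Take a small ball on which all $|b_j|\le\frac12$. On this ball the flow $\psi_s$ of $\xi$ exists for all real $s\le0$ and satisfies $|\psi_s(w)|\le e^{s/2}|w|$. So the integrals
$$u_j=\int_{-\infty}^0 b_j\circ\psi_s\,ds$$
converge uniformly to holomorphic functions, and $\xi u_j=b_j$. The functions $z_j=w_je^{-u_j}$ are coordinates at $q$ and satisfy $\xi z_j=z_j$. Thus
$$B=\{z_1\cdots z_n=0\},\qquad \xi=\sum_j z_j\frac{\partial}{\partial z_j}.$$

### Step 5. The fields $z_j\,\partial/\partial z_j$ form a basis of $\mathcal T_p$, and $\mathfrak m$ is generated by monomials in $z$.

The germ $(X,p)$ is irreducible and $\pi$ is an open embedding off $B$. So pull-back is injective, and we regard $R$ as a subring of $\mathcal O_{Y,q}=\mathbb C\{z\}$.

For $0\le t\le2\pi$, let $g_t$ be the flow of $\xi$ on $X$ at time $\mathrm it$. These maps are defined on a common neighbourhood of $p$, since $\xi$ vanishes at $p$. Near $q$ they lift to $z\mapsto e^{\mathrm it}z$. We average over this circle, first vector fields and then functions.

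*Vector fields.* By (3), choose $\eta_1,\dots,\eta_n\in\mathcal T_p$ with lifts
$$\eta_j=\sum_l c_{jl}(z)\,z_l\frac{\partial}{\partial z_l},\qquad c_{jl}(0)=\delta_{jl}.$$
Put
$$\theta_j=\frac1{2\pi}\int_0^{2\pi}g_t^*\eta_j\,dt .$$
Near $p$ and off $\Sigma$, this is a holomorphic vector field tangent to $\Delta$. So $\theta_j\in\mathcal T_p$. The mean of $c_{jl}(e^{\mathrm it}z)$ over the circle is $c_{jl}(0)$, so near $q$ we have
$$\theta_j=z_j\frac{\partial}{\partial z_j}.$$
By (3) and Nakayama's lemma, $\theta_1,\dots,\theta_n$ is a basis of $\mathcal T_p$.

*Functions.* For $f\in\mathfrak m$ and $d\in\mathbb Z$, put
$$f_d=\frac1{2\pi}\int_0^{2\pi}e^{-\mathrm idt}\,(f\circ g_t)\,dt\in\mathfrak m .$$
In $\mathbb C\{z\}$ this is the homogeneous part of $f$ of degree $d$, so it is a polynomial.

The maps $g_t$ induce a continuous representation of the circle on the finite-dimensional space $\mathfrak m/\mathfrak m^2$. This space therefore has a basis of weight vectors. If the class of $f$ has weight $d$, differentiating under the integral at $p$ gives $f_d\equiv f \pmod{\mathfrak m^2}$. By Nakayama's lemma, $\mathfrak m$ is generated by finitely many polynomials in $z$.

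Finally, the operators $\theta_j$ preserve $\mathfrak m$, and distinct monomials are joint eigenvectors of them with distinct tuples of eigenvalues. So if a polynomial lies in $\mathfrak m$, each of its monomials does too. Hence
$$\mathfrak m=(z^{m_1},\dots,z^{m_r})R\qquad\text{for some } m_1,\dots,m_r\in\mathbb N^n .$$

### Step 6. These monomials give a toric chart.

Generators of $\mathfrak m$ define a closed embedding of germs $(X,p)\hookrightarrow(\mathbb C^r,0)$. Every polynomial relation among the monomials $z^{m_l}$ holds in $R$, because $R\subset\mathbb C\{z\}$. So the image lies in
$$V_0=\operatorname{Spec}\mathbb C[z^{m_1},\dots,z^{m_r}]\subset\mathbb C^r .$$

This variety is irreducible of dimension at most $n$. Hence its dimension is $n$, and $(X,p)$ is an irreducible component of the analytic germ $(V_0,0)$. Since $X$ is normal, $(X,p)$ is isomorphic to the germ of the normalisation $V$ of $V_0$ at a point over $0$. The variety $V$ is a normal toric variety, with character lattice $M=\sum_l\mathbb Zm_l\subset\mathbb Z^n$ of rank $n$.

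It remains to identify the boundary. The derivations $z_j\,\partial/\partial z_j$ of $\mathbb C[M]$ form a basis of the Lie algebra of the torus of $V$. The corresponding vector fields on $V$ are linearly independent exactly at the points outside $\partial V$.

These vector fields agree with the $\theta_j$ on the generators $z^{m_l}$ of $\mathfrak m$, so they equal the $\theta_j$. As the $\theta_j$ form a basis of $\mathcal T$, they are linearly independent at a point of $X\setminus\Sigma$ exactly when that point lies outside $\Delta$. Thus the reduced divisors $\Delta$ and $\partial V$ agree outside a set of codimension at least two, and so they are equal. This proves (iii). ∎

### End of the proof of Theorem 2

For (iii)⇒(i), let $\chi_1,\dots,\chi_n$ be a basis of the characters of the torus of a normal toric variety $V$. The closed forms $d\chi_j/\chi_j$ are a frame of the logarithmic 1-forms on the union of the orbits of codimension at most one. By reflexivity they are a basis of $\Omega_V^{[1]}(\log\partial V)$. ∎

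## 5. Proof of Theorem 1

The analytification of the algebraic sheaf $\Omega$ is the analytic one, since both are reflexive and they agree off $\Sigma$. So part (a) follows from Theorem 2, whether "locally" refers to the Zariski or to the analytic topology.

In part (b), $K_X+D$ is $\mathbb Q$-Cartier and $K_X+\Delta$ is Cartier. Thus $D-\Delta$ is an effective $\mathbb Q$-Cartier divisor, and
$$a(E,X,D)\le a(E,X,\Delta) \tag{4}$$
for every prime divisor $E$ over $X$. If $(X,D)$ is lc, it follows that $(X,\Delta)$ is lc. It is then toroidal by Theorem 2.

Now let $(X,D)$ be dlt. Let $S$ be the Zariski closed set of points at which $X$ is singular, or at which the irreducible components of $\Delta$ fail to be smooth and transversal. The pair $(X,D)$ is not snc at any point of $S$. So, by the definition of dlt [KM, Definition 2.37], every divisor $E$ with centre in $S$ satisfies $a(E,X,D)>-1$.

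Suppose that $S\neq\emptyset$. Let $\mu\colon X'\to X$ be the normalised blow-up of $S$ with its reduced structure. Let $E$ be a component of the divisor $\mu^{-1}(S)$, let $y$ be a general point of $E$, and choose a basis $\xi_1,\dots,\xi_n$ of $\mathcal T$ near $\mu(y)$.

The flows of the $\xi_j$ preserve each component of $\Delta$, and hence preserve $S$. Blowing up and normalisation commute with smooth base change. So, exactly as in (R1), the $\xi_j$ lift to holomorphic vector fields on $X'$ whose flows preserve $\mu^{-1}(S)$.

Near $y$, both $X'$ and $E$ are smooth and all $n$ lifted fields are tangent to $E$. Their wedge product therefore vanishes along $E$. By (1), $\mu^*\omega$ has a pole along $E$. Now (2) and (4) give
$$a(E,X,D)\le a(E,X,\Delta)\le-1,$$
a contradiction. Hence $S=\emptyset$, that is, $X$ is smooth and $\Delta$ is snc. ∎
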